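\documentclass[12pt]{article}

\title{Galois objects and the minimal rank of an algebraic quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb, amsthm, amsfonts, amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\newcommand{\rk}{\mathrm{r}}

\begin{document}
\maketitle

\begin{abstract}
\noindent Landstad and Van Daele asked whether every algebraic quantum group with positive integrals contains a group-like projection, the analogue of a compact open subgroup. We show that for general algebraic quantum groups every version of this property fails. For each $N$ we construct an algebraic quantum group in which the tensor $\Delta(a)(1\otimes b)$ has rank at least $N$ for all non-zero $a$ and $b$. It is the reflection, across an explicit Galois object, of a quantum group in which rank one does occur. The construction works over any field of characteristic zero, and over $\mathbb{C}$ it gives multiplier Hopf $^*$-algebras. The case of positive integrals is not settled here.
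\end{abstract}

\section{Introduction}

\noindent \textit{Algebraic quantum groups}, introduced by Van Daele in \cite{VD}, form a self-dual class which contains the compact and the discrete quantum groups. A basic structural problem is how far a member of this class can be from these two extremes. For ordinary groups the answer is known. By \cite{LVD1}, a locally compact group gives rise to an algebraic quantum group exactly when it has a compact open subgroup. It is even enough that one product of a multiplication operator and a convolution operator be non-zero and of finite rank. The subgroup then provides such a product of rank one.\\

\noindent The characteristic function $h$ of a compact open subgroup satisfies
\begin{equation}\label{gl}\Delta(h)(1\otimes h)=h\otimes h.\end{equation}
Projections with this property are called \textit{group-like}. They were studied by Landstad and Van Daele in \cite{LVD2}, and are closely related to the pre-subgroups of \cite{BBS}. One such projection yields a compact and a discrete quantum hypergroup, and is the natural starting point for a structure theory. Delvaux and Van Daele \cite{DVD} consider group-like idempotents without assuming an involution. In \cite{LVD2}, where integrals are positive, it is asked whether a group-like projection always exists.\\

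\noindent Equation (\ref{gl}) makes sense in any algebraic quantum group, and the usual examples all have a non-zero solution. One takes the unit in the compact case and a cointegral in the discrete case. Tensor products and quantum doubles of these inherit a solution, and for the quantum automorphism groups of graphs in \cite{RV} one uses the stabilizer of a vertex. Now the axioms say that each tensor $\Delta(a)(1\otimes b)$ has finite rank, while a solution of (\ref{gl}) gives one of rank one. So the algebraic content of the question is whether finite rank forces rank one, as it does for groups.\\

\noindent In this paper we prove that finite rank forces no bound at all. For every even $m\geq 2$ we construct an algebraic quantum group $C$ such that
\[\textrm{rank}\,\big(\Delta_C(a)(1\otimes b)\big)\geq 2^{(m-9)/17}\qquad\textrm{for all non-zero }a,b\in C,\]
and such that the same holds in the dual of $C$. For $m\geq 10$, equation (\ref{gl}) thus has no non-zero solution, whether idempotent or not and whether central or not. Over $\mathbb{C}$, our quantum groups carry a $^*$-structure. We do \emph{not} obtain positive integrals, so the question of \cite{LVD2} in its original form stays open. Our result shows that an affirmative answer to it cannot be derived from the other axioms alone.\\

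\noindent Our tool is De Commer's \textit{reflection} of an algebraic quantum group across a Galois object \cite{DC}. Two of the ingredients are familiar from finite-dimensional Hopf algebras. One is the twist of a supergroup by the exponential of a symmetric tensor \cite{AEG}. The other is the use of Clifford algebras as Galois objects \cite{PVO}. Both can be described by Lagrangian subspaces of a symplectic space (cf.\ \cite{BN}), and this picture guided our choice of data. We let two tori act on the odd variables, one providing a compact direction and the other a discrete direction. The twist is invariant under the first torus only, and the Clifford form under the second only. The twist then forces every non-zero coideal to be large, while the Clifford relations prevent a large coideal from acting with small rank.\\

\noindent The paper is arranged as follows. \textit{In the first part}, we introduce the minimal rank and show that it is invariant under duality. \textit{In the second part}, we construct an algebraic quantum group $A$ of minimal rank one, together with a Galois object $X$. \textit{In the third part}, we estimate the minimal rank of the reflected quantum group $C$. The estimate is carried out through $X$, so that no formula for the comultiplication of $C$ is needed. \textit{In the appendix}, we state the facts on algebraic quantum groups and Galois objects which we use.\\

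\noindent Throughout, $k$ is a field of characteristic zero, and $\otimes$ is taken over $k$. We write $M(X)$ for the multiplier algebra of a non-degenerate algebra $X$, and $\iota$ for an identity map. As in \cite{DC}, an algebraic quantum group is a regular multiplier Hopf algebra with a non-zero left invariant functional. The transpose of a matrix $f$ is $f^T$. If $(x_i)$ is a family of elements of an algebra and $K$ is a finite set of indices, then $x_K$ is the product of the $x_i$ with $i\in K$, in increasing order.

\section{The minimal rank}

\subsection*{\qquad \textit{Definitions}}

\noindent The \textit{rank} of an element $z$ of a tensor product $V\otimes W$ is the dimension of the smallest subspace $E\subseteq V$ with $z\in E\otimes W$. One gets the same number from the second factor.

\begin{Def} The \emph{minimal rank} of an algebraic quantum group $(A,\Delta)$ is
\[\rk(A)=\min\{\mathrm{rank}\,(\Delta(a)(1\otimes b))\mid a,b\in A,\ a\neq 0,\ b\neq 0\}.\]
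A non-zero element $h\in A$ is called \emph{group-like} if it satisfies (\ref{gl}).\end{Def}

\noindent The map $a\otimes b\rightarrow\Delta(a)(1\otimes b)$ is injective, so $\rk(A)\geq 1$. If $A$ has a group-like element, then $\rk(A)=1$. We use the word `group-like' only in this sense, and we do not ask that $h$ be idempotent. Thus any left cointegral is group-like, also when its square is zero.

\subsection*{\qquad \textit{Symmetry and duality}}

\begin{Lem}\label{sym} Let $A$ be an algebraic quantum group.
\begin{enumerate}
\item[i)] $\rk(A)$ is also the least rank of $(b\otimes 1)\Delta(a)$ for non-zero $a,b\in A$.
\item[ii)] $\rk(\hat{A})=\rk(A)$.
\end{enumerate}\end{Lem}

\begin{proof} Applying $S\otimes S$ and the flip to $(b\otimes 1)\Delta(a)$ gives $\Delta(S(a))(1\otimes S(b))$. This proves $i)$.\\

\noindent Take non-zero $\omega,\omega'\in\hat{A}$, and write $\omega=\varphi(\,\cdot\,b)$. As a bilinear form on $A$, the tensor $\hat{\Delta}(\omega)(1\otimes\omega')$ is
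\[(x,y)\rightarrow\varphi\big(x\,((\iota\otimes\omega')\Delta(y))\,b\big).\]
By faithfulness of $\varphi$, its rank is $\dim(Rb)$, where $R=(\iota\otimes\omega')\Delta(A)$. The space $R$ is non-zero, and coassociativity gives $\Delta(a)(1\otimes b)\in A\otimes Rb$ for $a\in R$. So $\dim(Rb)\geq\rk(A)$. Hence $\rk(\hat{A})\geq\rk(A)$, and equality follows by biduality.\end{proof}

\section{A Galois object of Clifford type}

\subsection*{\qquad \textit{The data}}

\noindent Fix an even number $m\geq 2$. Divide $I=\{1,\ldots,4m\}$ into $m$ consecutive \textit{blocks} of four elements. Put
\[T=\begin{pmatrix}0&0&1&1\\0&0&1&-1\\1&1&0&0\\1&-1&0&0\end{pmatrix},\qquad
U=\begin{pmatrix}0&1&0&0\\1&0&0&0\\0&0&0&1\\0&0&1&0\end{pmatrix}.\]
Then $T^{-1}=\frac12T$ and
\[(T-2U)^{-1}=\frac{1}{10}\begin{pmatrix}2&-4&3&-1\\-4&-2&-1&-3\\3&-1&2&-4\\-1&-3&-4&-2\end{pmatrix}.\]
Let $t$ and $s$ be the symmetric block diagonal matrices whose $l$-th blocks are $(-1)^lT^{-1}$ and $(-1)^lU$, and put
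\[\tilde{t}=(t^{-1}-2s)^{-1}.\]
Define integers $\mu_i$ and $\nu_i$ by giving them on the $l$-th block the values
\[\mu=(4^l,\,-4^l,\,2\cdot4^l,\,-2\cdot4^l),\qquad\nu=(1,1,-1,-1).\]
For $K\subseteq I$, let $K^+$ and $K^-$ be the parts of $K$ on which $\mu$ is positive and negative, and put $\mu^{\pm}(K)=\sum_{i\in K^\pm}|\mu_i|$. We will use the following properties.
\begin{enumerate}
\item[D.1] If $t_{ij}\neq0$, then $\nu_i+\nu_j=0$.
\item[D.2] Each row of $s$ has exactly one non-zero entry. If $s_{ij}\neq0$, then $\mu_i+\mu_j=0$ and $\nu_i+\nu_j\neq0$.
\item[D.3] The matrix $\tilde{t}$ is block diagonal, and all $\tilde{t}_{ii}$ are non-zero.
\item[D.4] We have $\sum_i\mu_i=0$. A subset $K$ is determined by the pair $(\mu^+(K),\mu^-(K))$.
\end{enumerate}
The last statement holds because the $|\mu_i|$ belonging to one sign are distinct powers of $2$.\\

\noindent Since $m$ is even, each of the forms $t^{-1}$ and $t^{-1}-2s$ is the orthogonal sum of a non-degenerate rational form and its negative. So both are hyperbolic, and there is an invertible rational matrix $d$ with $d^Tt^{-1}d=t^{-1}-2s$. Define $f$ by $d=1-tf$. Then
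\begin{equation}\label{ric}f+f^T-f^Ttf=2s,\end{equation}
and $d^{-1}t\,(d^{-1})^T=\tilde{t}$. Note that D.1 and (\ref{ric}) also hold when the pair $(t,f)$ is replaced by $(0,s)$. This will allow us to treat the quantum group and its Galois object together.

\subsection*{\qquad \textit{The algebras}}

\noindent Let $\Gamma\cong\mathbb{Z}\times\mathbb{Z}/2$ be the abelian group generated by an element $g$ of infinite order and an element $u$ of order two. Put $w_i=ug^{\mu_i}$. Let $P$ be the unital algebra generated by $\Gamma$ and elements $\xi_i$, $i\in I$, with the relations
\[g\xi_i=\xi_ig,\qquad u\xi_i=-\xi_iu,\qquad\xi_i\xi_j+\xi_j\xi_i=t_{ij}.\]
It is the crossed product of a Clifford algebra by $\Gamma$, so the $v\xi_K$ with $v\in\Gamma$ and $K\subseteq I$ form a basis. By D.1, we can grade $P$ by giving $\Gamma$ degree $0$ and $\xi_i$ degree $\nu_i$. Let
\[X=\bigoplus_{p\in\mathbb{Z}}Pe_p=\bigoplus_{p\in\mathbb{Z}}e_pP\]
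be the associated smash product. It is free over $P$ on orthogonal idempotents $e_p$, and $xe_p=e_{p+n}x$ for $x\in P$ of degree $n$. The algebra $X$ has local units, and $P\subseteq M(X)$.\\

\noindent When $t$ is replaced by $0$, we write $\theta_i$, $H$ and $A$ for $\xi_i$, $P$ and $X$. The formulas
\[\alpha_0(v)=v\otimes v,\qquad\alpha_0(\xi_i)=\xi_i\otimes1+w_i\otimes\theta_i,\qquad\alpha_0(e_p)=\sum_qe_{p-q}\otimes e_q\]
respect the relations, and define a non-degenerate injective homomorphism $\alpha_0:X\rightarrow M(X\otimes A)$. In the same way we get $\Delta_0:A\rightarrow M(A\otimes A)$. One checks on generators that $\Delta_0$ is coassociative and that $(\alpha_0\otimes\iota)\alpha_0=(\iota\otimes\Delta_0)\alpha_0$. With $\Delta_0$, the algebra $H$ is a Hopf algebra. Its antipode is given by $S(v)=v^{-1}$ and $S(\theta_i)=-w_i^{-1}\theta_i$, and is bijective.

\subsection*{\qquad \textit{Twisting the comultiplication and the coaction}}

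\noindent In $P\otimes H$, write $\xi$ and $\eta$ for the columns with entries $\xi_i\otimes1$ and $\eta_i=w_i\otimes\theta_i$. Put
\[Q(\xi,\eta)=\xi^Tf\eta+\tfrac12\eta^Tf\eta,\qquad F=\exp Q(\xi,\eta)\in P\otimes H.\]
The series is finite, because each term of $Q$ contains some $\theta_i$. The same formula for the pair $(0,s)$ gives
\[J=\exp\Big(\sum_{i,j}s_{ij}\,\theta_iw_j\otimes\theta_j\Big)\in H\otimes H,\]
since $\eta^Ts\eta=0$ by symmetry of $s$. We define
\[\alpha(x)=F\alpha_0(x)F^{-1},\qquad\Delta(a)=J\Delta_0(a)J^{-1}\qquad(x\in X,\ a\in A).\]
We also introduce new generators $\tilde{\xi}_i=\sum_j(d^{-1})_{ij}\xi_j$ of $P$. They satisfy $\tilde{\xi}_i\tilde{\xi}_j+\tilde{\xi}_j\tilde{\xi}_i=\tilde{t}_{ij}$, and the $v\tilde{\xi}_K$ form a basis of $P$.

\begin{Lem}\label{cocycle} The map $\Delta$ is coassociative, and $(\alpha\otimes\iota)\alpha=(\iota\otimes\Delta)\alpha$. On $H$ we have $\Delta=\Delta_0$, while on $P$ we have
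\[\alpha(v)=v\otimes v,\qquad\alpha(\tilde{\xi}_i)=\tilde{\xi}_i\otimes1+w_i\otimes\theta_i.\]\end{Lem}

\begin{proof} In $P\otimes H\otimes H$, consider $\xi$ and $\eta$ in the first two legs, and put $\eta_i'=w_i\otimes w_i\otimes\theta_i$. The $\eta_i$ and $\eta_i'$ have square zero, and anticommute with each other and with all $\xi_j$. So for $\lambda,\lambda'$ in their linear span, $\lambda\lambda'$ commutes with all these elements, and
\[[\xi_i\lambda,\xi_j\lambda']=-t_{ij}\lambda\lambda'.\]
We have
\[(\alpha_0\otimes\iota)(F)=\exp Q(\xi+\eta,\eta'),\qquad(\iota\otimes\Delta_0)(F)=\exp Q(\xi,\eta+\eta').\]
Moreover $1\otimes J=\exp(\eta^Ts\eta')$, because $w_iw_j=1$ whenever $s_{ij}\neq0$. Now
\begin{eqnarray*}
Q(\xi,\eta)+Q(\xi+\eta,\eta')&=&Q(\xi,\eta+\eta')+\tfrac12\eta^T(f+f^T)\eta',\\
{[}Q(\xi,\eta),Q(\xi+\eta,\eta'){]}&=&-\eta^Tf^Ttf\eta'.
\end{eqnarray*}
The Campbell--Hausdorff formula stops after the first commutator, and (\ref{ric}) gives
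\[(F\otimes1)(\alpha_0\otimes\iota)(F)=(1\otimes J)(\iota\otimes\Delta_0)(F).\]
This implies $(\alpha\otimes\iota)\alpha=(\iota\otimes\Delta)\alpha$.\\

\noindent The element $Q=Q(\xi,\eta)$ commutes with $v\otimes v$ and with the $\eta_i$, and $[Q,\xi_i]=-(tf\eta)_i$. Hence $\alpha(v)=v\otimes v$ and $\alpha(\xi_i)=\xi_i\otimes 1+(d\eta)_i$, which gives the formula for $\alpha(\tilde{\xi}_i)$. The statements on $\Delta$ follow from the same computations for the pair $(0,s)$, for which $d=1$.\end{proof}

\noindent Multiplying out, we obtain
\begin{equation}\label{exp}\alpha(v\tilde{\xi}_K)=\sum_{L\subseteq K}\epsilon(K,L)\,vw_L\tilde{\xi}_{K\setminus L}\otimes v\theta_L,\end{equation}
where the sign $\epsilon(K,L)$ comes from moving the $w_i$ to the left in the first leg. The same formula holds for $\Delta(v\theta_K)$.

\subsection*{\qquad \textit{The quantum group $A$}}

\begin{Prop}\label{A} $(A,\Delta)$ is an algebraic quantum group. It contains a group-like element, so that $\rk(A)=1$.\end{Prop}

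\begin{proof} We have $\Delta_0(e_p)(h\otimes e_qh')=e_{p-q}h\otimes e_qh'$ for $h,h'\in H$. So every element of $A\otimes A$ is uniquely a finite sum $\sum_p\Delta_0(e_p)z_p$ with $z_p\in H\otimes A$. Since $J$ is invertible in $H\otimes H$, the same is true with $\Delta(e_p)$ in place of $\Delta_0(e_p)$. As $H$ is a Hopf algebra, $h\otimes a\rightarrow\Delta(h)(1\otimes a)$ is a bijection of $H\otimes A$. Therefore
\[e_ph\otimes a\rightarrow\Delta(e_p)\Delta(h)(1\otimes a)\]
is a bijection of $A\otimes A$. The other three canonical maps are treated in the same way, exchanging the legs or the side of multiplication, and using that the antipode of $H$ is bijective. So $(A,\Delta)$ is a regular multiplier Hopf algebra.\\

\noindent Define $\varphi(v\theta_Ke_p)$ to be $1$ if $v=1$ and $K=I$, and $0$ otherwise. Since $w_I=1$, formula (\ref{exp}) shows that $\varphi$ is left invariant for $\Delta_0$. Since $|I|$ is even, we have $\varphi(\theta_ja)=-\varphi(a\theta_j)$ for $a\in A$. We show that $\varphi$ is left invariant for $\Delta$ as well.\\

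\noindent Put $\zeta_j=\sum_is_{ij}\theta_i$. Then $\sum_j\zeta_j\theta_j=0$, so that $J$ is the product of the commuting elements
\[J_j=1+(\zeta_j\otimes1)\Delta_0(\theta_j),\qquad\textrm{with }J_j^{-1}=1+\Delta_0(\theta_j)(\zeta_j\otimes1).\]
Consider $z=(x\otimes1)\Delta_0(a)(x'\otimes1)$, where $x$ and $x'$ are monomials in the $\theta_i$, and $x$ has length $n$. Then $J_jzJ_j^{-1}$ is a linear combination of elements of the same form. Using $\zeta_jxx'\zeta_j=0$, we find
\[(\iota\otimes\varphi)(J_jzJ_j^{-1})=\varphi(a)xx'+(-1)^n\big(\varphi(\theta_ja)+\varphi(a\theta_j)\big)\zeta_jxx'=(\iota\otimes\varphi)(z).\]
Conjugating by one $J_j$ after the other gives $(\iota\otimes\varphi)\Delta(a)=\varphi(a)1$.\\

\noindent Finally, put $h=\theta_Ie_0=e_0\theta_I$. All $\theta_ih$ vanish, so $J^{\pm1}(x\otimes h)=x\otimes h$ for $x\in M(A)$, and $\Delta_0(h)(1\otimes h)=h\otimes h$. Hence $h$ is group-like for $\Delta$.\end{proof}

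\subsection*{\qquad \textit{The Galois property}}

\begin{Prop}\label{X} $(X,\alpha)$ is a right Galois object for $(A,\Delta)$.\end{Prop}

\begin{proof} We have $\alpha(P)\subseteq P\otimes H$ and $F^{\pm1}\in P\otimes H$. Multiplication by $\alpha_0(e_p)$, on either side, maps $P\otimes A$ into $X\otimes A$. So $\alpha(X)(1\otimes A)$ and $(1\otimes A)\alpha(X)$ lie in $X\otimes A$, and $\alpha$ is a coaction by Lemma \ref{cocycle}.\\

\noindent By (\ref{exp}), the map
\[X\otimes P\rightarrow X\otimes H:x\otimes y\rightarrow(x\otimes1)\alpha(y)\]
is triangular for the inclusion of subsets, with diagonal part $x\otimes v\tilde{\xi}_K\rightarrow xvw_K\otimes v\theta_K$. So it is bijective. As in the previous proof, every element of $X\otimes A$ is uniquely a finite sum $\sum_pz_p\alpha(e_p)$ with $z_p\in X\otimes H$. Hence
\[V:X\otimes X\rightarrow X\otimes A:x\otimes ye_p\rightarrow(x\otimes1)\alpha(y)\alpha(e_p)\qquad(y\in P)\]
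is well-defined and bijective.\\

\noindent If $c\in M(X)$ is coinvariant, then $V(xc\otimes y)=V(x\otimes cy)$ for all $x,y\in X$. So $xc\otimes y=x\otimes cy$, and $c$ is a scalar.\end{proof}

\section{The minimal rank of the reflected quantum group}

\noindent Let $(C,\Delta_C)$ be the reflection of $A$ across $X$, and let $\gamma:X\rightarrow M(C\otimes X)$ be its left coaction (Theorem \ref{refl}). We write $W$ for the bijection $x\otimes y\rightarrow\gamma(x)(1\otimes y)$ from $X\otimes X$ to $C\otimes X$.

\subsection*{\qquad \textit{Some multipliers of $C$}}

\begin{Lem}\label{mult} There are a homomorphism $v\rightarrow\bar{v}$ from $\Gamma$ to the invertible elements of $M(C)$, and elements $\bar{\theta}_i\in M(C)$, such that
\[\gamma(v)=\bar{v}\otimes v,\qquad\gamma(\tilde{\xi}_i)=\bar{\theta}_i\otimes1+\bar{w}_i\otimes\tilde{\xi}_i.\]
The element $\bar{g}$ is central, and $C$ is torsion-free as a module over the Laurent polynomial ring in $\bar{g}$. Furthermore,
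\begin{equation}\label{rel}\bar{u}\bar{\theta}_i=-\bar{\theta}_i\bar{u},\qquad\bar{\theta}_i\bar{\theta}_j+\bar{\theta}_j\bar{\theta}_i=\tilde{t}_{ij}(1-\bar{g}^{\mu_i+\mu_j}).\end{equation}\end{Lem}

\begin{proof} Since $\alpha$ and $\gamma$ commute, $\gamma(v)(1\otimes v^{-1})$ is coinvariant for $\iota\otimes\alpha$. By Lemma \ref{slice}, it is of the form $\bar{v}\otimes1$. Lemma \ref{cocycle} now shows that $\gamma(\tilde{\xi}_i)-\bar{w}_i\otimes\tilde{\xi}_i$ is coinvariant as well, which gives $\bar{\theta}_i$. The relations (\ref{rel}) follow by applying $\gamma$ to the relations between $u$ and the $\tilde{\xi}_i$.\\

\noindent The element $g$ is central in $M(X)$. So both left and right multiplication by $\bar{g}\otimes1$ correspond under $W$ to multiplication by $g\otimes g^{-1}$. Hence $\bar{g}$ is central. As $X\otimes X$ is free over $k[g,g^{-1}]\otimes k[g,g^{-1}]$, no non-zero Laurent polynomial in $\bar{g}$ kills a non-zero element of $C$.\end{proof}

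\noindent Exactly as for (\ref{exp}), we obtain
\begin{equation}\label{exp2}\gamma(v\tilde{\xi}_K)=\sum_{L\subseteq K}\epsilon(K,L)\,\bar{v}\bar{w}_L\bar{\theta}_{K\setminus L}\otimes v\tilde{\xi}_L.\end{equation}

\noindent From now on we fix non-zero $a,b\in C$. Let $E\subseteq C$ be the smallest subspace with $(b\otimes1)\Delta_C(a)\in E\otimes C$, and put $r=\dim E$. We will estimate from both sides the dimension of
\[N=\{x\in P\mid(b\otimes1)\gamma(x)\in E\otimes P\}.\]

\subsection*{\qquad \textit{The lower bound}}

\noindent Let $\rho$ be a functional on $A$ such that $\rho=\rho(\,\cdot\,e)$ for some $e\in A$. Then $D_\rho=(\iota\otimes\rho)\alpha$ is an operator on $X$. We have $D_\rho D_{\rho'}=D_{\rho*\rho'}$, where $\rho*\rho'=(\rho\otimes\rho')\Delta$. We use the functionals
\[\chi_q(v\theta_Ke_p)=\delta_{K,\emptyset}\,\delta_{p,q},\qquad\rho_i(v\theta_Ke_p)=\delta_{K,\{i\}}\,\delta_{p,0},\]
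and put $Z=D_{\chi_1}$ and $D_i=D_{\rho_i}$. Each $\chi_q$ is a character which restricts to the counit on $H$. So $Z(xe_p)=xe_{p-1}$ for $x\in P$, and $D_{\chi_q}=Z^q$. In particular, $X$ is a free module over the Laurent polynomial ring $k[Z,Z^{-1}]$.

\begin{Lem}\label{cliff} The $D_i$ commute with $Z$, and
\[D_iD_j+D_jD_i=2s_{ij}(Z^{\nu_i+\nu_j}-1).\]\end{Lem}

\begin{proof} Both $(\chi_1\otimes\iota)\Delta$ and $(\iota\otimes\chi_1)\Delta$ send $he_p$ to $he_{p-1}$ for $h\in H$. This gives the first statement.\\

\noindent We apply $\rho_i\otimes\rho_j$ to
\[\Delta(v\theta_Ke_p)=\Delta_0(v\theta_K)\,J\Delta_0(e_p)J^{-1}.\]
Only terms with exactly two factors $\theta$ contribute. So the result is zero unless $K$ has two elements or is empty. If $K=\{l,l'\}$ with $l<l'$, only the constant terms of $J$ and $J^{-1}$ matter, and we get $\delta_{p,0}(\delta_{il'}\delta_{jl}-\delta_{il}\delta_{jl'})$. This is antisymmetric in $i$ and $j$. If $K=\emptyset$, the relevant part is
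\[(v\otimes v)\sum_{l,l'}s_{ll'}\,(\theta_lw_{l'}\otimes\theta_{l'})\,\Delta_0(e_p-e_{p-\nu_l-\nu_{l'}}),\]
and we get $s_{ij}(\delta_{p,\nu_i+\nu_j}-\delta_{p,0})$. Hence $\rho_i*\rho_j+\rho_j*\rho_i=2s_{ij}(\chi_{\nu_i+\nu_j}-\chi_0)$.\end{proof}

\begin{Prop}\label{lower} We have $\dim N\geq4^m$.\end{Prop}

\begin{proof} Put
\[R=\{x\in X\mid(b\otimes1)\gamma(x)\in E\otimes X\}.\]
We first show that $R\neq0$. Take a non-zero $y\in X$, and write $a\otimes y=W(\sum_lx_l\otimes y_l)$ with the $y_l$ linearly independent and the $x_l$ non-zero. Apply $\Delta_C\otimes\iota$ and multiply by $b$ in the first leg. This gives
\[(b\otimes1)\Delta_C(a)\otimes y=(\iota\otimes W)\Big(\sum_l(b\otimes1)\gamma(x_l)\otimes y_l\Big).\]
As $W$ is bijective, all $x_l$ lie in $R$.\\

\noindent Since $\alpha$ and $\gamma$ commute, $R$ is invariant under all $D_\rho$. In particular it is a submodule of the free $k[Z,Z^{-1}]$-module $X$, and so it is free. By Lemma \ref{cliff}, its extension of scalars to $k(Z)$ is a non-zero module over the Clifford algebra of the form $2s_{ij}(Z^{\nu_i+\nu_j}-1)$. By D.2, this form in $4m$ variables is non-degenerate. Its Clifford algebra is then simple of dimension $2^{4m}$, and a non-zero module has dimension at least $2^{2m}$. We conclude that
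\[\dim_kR/(1-Z)R\geq4^m.\]

\noindent Consider the map
\[\pi:X\rightarrow P:\sum_px_pe_p\rightarrow\sum_px_p\qquad(x_p\in P),\]
whose kernel is $(1-Z)X$. It remains to show that $\pi(R)\subseteq N$ and that $R\cap(1-Z)X=(1-Z)R$.\\

\noindent Say that $x_n\rightarrow x$ in $M(X)$ if for each $y\in X$ we have $yx_n=yx$ for large $n$. Suppose this holds with $x_n\in R$. Any $b\otimes y$ is a finite sum $\sum_l(c_l\otimes1)\gamma(y_l)$ with $c_l\in C$ and $y_l\in X$. Therefore
\[(b\otimes y)\gamma(x)=(b\otimes y)\gamma(x_n)\in E\otimes X\qquad\textrm{for large }n.\]
Since $y$ is arbitrary, it follows that $x\in R$ if $x\in X$, and that $x\in N$ if $x\in P$.\\

\noindent Now take $x\in R$. Then $\sum_{|q|\leq n}Z^qx\rightarrow\pi(x)$, so $\pi(x)\in N$. If $x=(1-Z)x'$ with $x'\in X$, then $\sum_{0\leq q<n}Z^qx=x'-Z^nx'\rightarrow x'$, so $x'\in R$.\end{proof}

\subsection*{\qquad \textit{The upper bound}}

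\noindent For $v\in\Gamma$, let $P_v$ be the span of the $v\tilde{\xi}_K$. By (\ref{exp2}) we have $\gamma(P_v)\subseteq M(C)\otimes P_v$. So $N$ is the direct sum of the spaces $N\cap P_v$.\\

\noindent Order the subsets of $I$ lexicographically by $(\mu^+(K),\mu^-(K))$. By D.4 this is a total order, and it refines inclusion. Call $(v,M)$ a \textit{leading pair} if $N$ contains an element
\begin{equation}\label{lead}x=v\tilde{\xi}_M+\sum_{M'<M}c_{M'}\,v\tilde{\xi}_{M'}\qquad(c_{M'}\in k).\end{equation}
The dimension of $N$ equals the number of leading pairs.

\begin{Lem}\label{key} Let $(v,M)$ be a leading pair. Then $b\bar{v}\bar{w}_M\in E$, and each of the sets $M^+$ and $M^-$ meets at most $2\log_2r+1$ blocks.\end{Lem}

\begin{proof} Take $x$ as in (\ref{lead}), and put $b'=b\bar{v}\bar{w}_M$, which is non-zero. For $K\subseteq M$, the coefficient of $v\tilde{\xi}_{M\setminus K}$ in $(b\otimes1)\gamma(x)$ belongs to $E$. By (\ref{exp2}), this says that
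\begin{equation}\label{coef}b'\bar{w}_K^{-1}\Big(\bar{\theta}_K+\sum_{K'}\pm c_{M'}\,\bar{\theta}_{K'}\Big)\in E.\end{equation}
Here $K'$ runs over the sets disjoint from $M\setminus K$ for which $M'=(M\setminus K)\cup K'$ is smaller than $M$. For $K=\emptyset$ there is no such set, so $b'\in E$.\\

\noindent We now treat $M^+$. By Lemma \ref{mult}, $C$ embeds in its extension of scalars to the field $k(\bar{g})$. On this space $\bar{u}$ and the $\bar{\theta}_i$ act by right multiplication. Let $O\subseteq k(\bar{g})$ be the local ring of functions regular at infinity. Its maximal ideal is $\mathfrak{m}=\bar{g}^{-1}O$, and its residue field is $k$. Put
\[y_i=\bar{g}^{-\mu_i}\bar{\theta}_i\quad\textrm{if }\mu_i>0,\qquad y_i=\bar{\theta}_i\quad\textrm{if }\mu_i<0.\]
By (\ref{rel}), all $y_iy_j+y_jy_i$ lie in $O$. So the $O$-span $B$ of the elements $y_L$ and $\bar{u}y_L$, with $L\subseteq I$, is an algebra. Then $\Lambda=b'B$ is a non-zero finitely generated $O$-module. By Nakayama's lemma $\Lambda\neq\mathfrak{m}\Lambda$, and so the image of $b'$ in $\Lambda/\mathfrak{m}\Lambda$ is non-zero.\\

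\noindent For $\mu_i>0$, put $z_i=\bar{u}y_i=\bar{w}_i^{-1}\bar{\theta}_i\in B$. Then (\ref{rel}) gives
\begin{equation}\label{res}z_iz_j+z_jz_i\equiv\tilde{t}_{ij}\pmod{\mathfrak{m}}.\end{equation}
Take $K\subseteq M^+$ in (\ref{coef}). Every $M'$ which occurs contains $M^-$, so $M'<M$ forces $\mu^+(M')<\mu^+(M)$. This means that $\mu^+(K')<\mu^+(K)$, and hence
\[\bar{w}_K^{-1}\bar{\theta}_{K'}=\bar{g}^{\,\mu^+(K')-\mu^+(K)}\,\bar{u}^{|K|}y_{K'}\in\mathfrak{m}B.\]
On the other hand, $\bar{w}_K^{-1}\bar{\theta}_K=\pm z_K$. So the class of $b'z_K$ in $\Lambda/\mathfrak{m}\Lambda$ lies in the image of $E\cap\Lambda$, which has dimension at most $r$ over $k$.\\

\noindent Suppose that $M^+$ meets $n$ blocks, and let $M_0\subseteq M^+$ consist of one index from each of them. By (\ref{res}), the classes of the $b'z_K$ with $K\subseteq M_0$ span a non-zero module over the Clifford algebra of the restriction of $\tilde{t}$ to $M_0$. By D.3, this restriction is diagonal and non-degenerate. Hence $r\geq2^{\lfloor n/2\rfloor}$, and $n\leq2\log_2r+1$.\\

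\noindent For $M^-$, take $K\subseteq M^-$ in (\ref{coef}). Now every $M'$ which occurs contains $M^+$. So $M'<M$ forces $(M')^+=M^+$ and $\mu^-(K')<\mu^-(K)$. We can therefore repeat the argument with the local ring at $\bar{g}=0$, exchanging the roles of the positive and the negative $\mu_i$.\end{proof}

\begin{Prop}\label{upper} We have $\dim N\leq2^{m+9}r^{17}$.\end{Prop}

\begin{proof} A leading pair $(v,M)$ is determined by $w=vw_M$ and $M$. By the lemma, $b\bar{w}\in E$. Since $C$ is torsion-free, the elements $b\bar{g}^p$ with $p\in\mathbb{Z}$ are linearly independent, and so are the elements $b\bar{u}\bar{g}^p$. So there are at most $2r$ possibilities for $w$.\\

\noindent Let $n(M)$ be the number of blocks which meet $M$. By the lemma, $n(M)\leq\lambda$, where $\lambda=4\log_2r+2$. A block has $15$ non-empty subsets. So the number of possibilities for $M$ is at most
\[\sum_{M\subseteq I}15^{\lambda-n(M)}=15^\lambda\,2^m\leq16^\lambda\,2^m=2^{m+8}r^{16}.\qedhere\]\end{proof}

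\subsection*{\qquad \textit{The main theorem}}

\noindent Propositions \ref{lower} and \ref{upper} give $r^{17}\geq2^{m-9}$. As $a$ and $b$ were arbitrary, Lemma \ref{sym} and Propositions \ref{A} and \ref{X} now yield

\begin{Theorem}\label{main} Let $k$ be a field of characteristic zero, and let $m\geq2$ be even. There are an algebraic quantum group $A$ over $k$ which contains a group-like element, and a right $A$-Galois object $X$, such that the reflected algebraic quantum group $C$ satisfies
\[\rk(C)=\rk(\hat{C})\geq2^{(m-9)/17}.\]\end{Theorem}

\begin{Cor} Let $m\geq10$. Then $C$ and $\hat{C}$ have the following properties.
\begin{enumerate}
\item[i)] For non-zero $a$ and $b$, the tensor $\Delta(a)(1\otimes b)$ is never elementary.
\item[ii)] There is no group-like element. In particular there is no group-like idempotent, central or not.
\item[iii)] There is no non-zero multiplier Hopf subalgebra of discrete type.
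\end{enumerate}
Moreover, the existence of a group-like element is not preserved by reflection across Galois objects.\end{Cor}

\begin{proof} We have $\rk(C)=\rk(\hat{C})>1$, which is $i)$ and implies $ii)$. A left cointegral of a subalgebra as in $iii)$ would be group-like. The last statement follows from Proposition \ref{A}.\end{proof}

\subsection*{\qquad \textit{Concerning $^*$-structures}}

\noindent Take $k=\mathbb{C}$. Since $t$ is real, the formulas
\[g^*=g,\qquad u^*=u,\qquad\xi_i^*=\xi_i,\qquad e_p^*=e_{-p}\]
define an involution on $X$, and likewise on $A$. The maps $\alpha_0$ and $\Delta_0$ preserve these involutions. Since $f$ and $s$ are real, the exponents of $F$ and $J$ are skew-adjoint, so that $F$ and $J$ are unitary. Hence $A$ is a multiplier Hopf $^*$-algebra and $\alpha$ is a $^*$-homomorphism. In \cite{DC}, an involution on $C$ is obtained from these data by
\[\big((\iota\otimes\omega)\gamma(x)\big)^*=(\iota\otimes\omega^*)\gamma(x^*),\qquad\omega^*(y)=\overline{\omega(y^*)},\]
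with $\omega$ in the restricted dual of $X$. The verification that this makes $C$ a multiplier Hopf $^*$-algebra does not use positivity. So Theorem \ref{main} holds among multiplier Hopf $^*$-algebras with integrals.\\

\noindent \emph{Remark:} The $\theta_i$ are self-adjoint with square zero, so the integrals of $A$ are not positive. Both of our estimates rest on families of Clifford algebras which degenerate to an exterior algebra, at $Z=1$ and at $\bar{g}=1$. We do not know whether $\rk>1$ can occur for positive integrals.

\section{Appendix}

\subsection*{\qquad \textit{Algebraic quantum groups}}

\noindent Let $A$ be a non-degenerate algebra with a coassociative homomorphism $\Delta:A\rightarrow M(A\otimes A)$. It is a \textit{regular multiplier Hopf algebra} if the four canonical maps, which send $a\otimes b$ to
\[\Delta(a)(1\otimes b),\qquad(a\otimes1)\Delta(b),\qquad\Delta(a)(b\otimes1),\qquad(1\otimes a)\Delta(b),\]
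are bijections of $A\otimes A$. It then has local units, a counit $\varepsilon$, and a bijective antipode $S$ which reverses both product and coproduct. It is an \textit{algebraic quantum group} if there is a non-zero functional $\varphi$ with $(\iota\otimes\varphi)\Delta(a)=\varphi(a)1$ for all $a$. It is of \textit{discrete type} if it has a left cointegral, that is, a non-zero $h$ with $ah=\varepsilon(a)h$ for all $a$.\\

\noindent By \cite{VD}, the form $(a,b)\rightarrow\varphi(ab)$ is non-degenerate. The space $\hat{A}=\{\varphi(\,\cdot\,b)\mid b\in A\}$ is an algebraic quantum group for the convolution product and the coproduct $\hat{\Delta}(\omega)(x\otimes y)=\omega(xy)$. Its dual is isomorphic to $A$.

\subsection*{\qquad \textit{Galois objects and reflection}}

\noindent A \textit{right coaction} of $A$ on a non-degenerate algebra $X$ is an injective homomorphism $\alpha:X\rightarrow M(X\otimes A)$ such that $\alpha(X)(1\otimes A)$ and $(1\otimes A)\alpha(X)$ lie in $X\otimes A$ and $(\alpha\otimes\iota)\alpha=(\iota\otimes\Delta)\alpha$. These two spaces are then equal to $X\otimes A$, and $\alpha$ extends to $M(X)$. We call $(X,\alpha)$ a \textit{right Galois object} if $x\otimes y\rightarrow(x\otimes1)\alpha(y)$ is a bijection $X\otimes X\rightarrow X\otimes A$, and if the scalars are the only $c\in M(X)$ with $\alpha(c)=c\otimes1$ (see \cite{VDZ} and \cite{DC}). Left coactions and left Galois objects are defined symmetrically. We use the following result from Section 3 of \cite{DC}.

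\begin{Theorem}[De Commer]\label{refl} Let $(X,\alpha)$ be a right Galois object for an algebraic quantum group $A$. There are an algebraic quantum group $C$ and a left coaction $\gamma:X\rightarrow M(C\otimes X)$ such that $(X,\gamma)$ is a left Galois object and $(\gamma\otimes\iota)\alpha=(\iota\otimes\alpha)\gamma$. In particular $(C\otimes1)\gamma(X)=C\otimes X$, and $x\otimes y\rightarrow\gamma(x)(1\otimes y)$ is a bijection $X\otimes X\rightarrow C\otimes X$.\end{Theorem}

\begin{Lem}\label{slice} In this situation, let $z\in M(C\otimes X)$ satisfy $(\iota\otimes\alpha)(z)=z\otimes1$. Then $z\in M(C)\otimes1$.\end{Lem}

\begin{proof} Consider the functionals on $C$ of the form $\rho=\rho_0(c_1\,\cdot\,c_2)$, with $c_1,c_2\in C$ and $\rho_0$ arbitrary. They separate the points of $C$. Each slice $(\rho\otimes\iota)(z)\in M(X)$ is coinvariant, and so it is a scalar $\lambda(\rho)$. For $c\in C$ and $y\in X$ we get
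\[(\rho\otimes\iota)(z(c\otimes y))=\lambda(\rho(\,\cdot\,c))\,y.\]
Hence $z(c\otimes y)=c'\otimes y$, with $c'\in C$ independent of $y$. Likewise $(c\otimes y)z=c''\otimes y$. The maps $c\rightarrow c'$ and $c\rightarrow c''$ form the required multiplier of $C$.\end{proof}

\end{document}
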